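\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\N}{\mathbb{N}_0}

\title{Heterogeneous providers in networks\\ with constraints on sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gerke, Gutin, Hwang and Neary proved that a network public goods game in which each individual shares with a prescribed number of neighbours has a pure strategy Nash equilibrium. Their theorem requires that everyone wants the same quantity of the good and is able to provide it alone. We remove both requirements. A pure equilibrium exists for all networks, all sharing capacities, and all individual concave benefits and linear costs, provided that the upper bounds on neighbours' contributions differ by at most one unit. If contributions are all-or-nothing, their sizes may be arbitrary. We then show that the statement with no condition on the bounds is false: two bounds $a$ and $a+O(\sqrt a)$, and a single individual who cannot share with all of her neighbours, are enough to rule out pure equilibria.
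\end{abstract}

\section{Introduction}\label{sec:intro}

People who share a good rarely want the same amount of it, and some want more than they could supply themselves. In the network model of \citet{BK}, where each contribution reaches all of the contributor's neighbours, such differences do not threaten the existence of a pure equilibrium. Influence along every link is mutual, and so the game has a potential \citep{BKD}.

\citet{GGHN}, hereafter GGHN, introduced a model in which influence need not be mutual. Each individual $i$ chooses an integer contribution and \emph{nominates} exactly $\kappa(i)$ of her neighbours to benefit from it, where $\kappa(i)$ is her \emph{capacity}. Their main theorem says that every such game has a \emph{specialised} pure equilibrium, one in which each individual contributes either nothing or the commonly desired quantity $q^*$. It rests on two hypotheses: $q^*$ is the same for all, and it lies in the common action set. Together these mean that one nomination from a provider satisfies anybody, and the inductive proof uses this at every step.

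In this paper we ask whether a pure equilibrium survives without these hypotheses. Each individual has her own benefit function and her own marginal cost, and therefore her own \emph{demand} $q_i$. She also has a \emph{bound} $a_i$ on what she can contribute, which may be far below her demand. She is \emph{divisible} if she can contribute any of $0,1,\dots,a_i$, and \emph{indivisible} if she can contribute only $0$ or $a_i$.

Our first result, Theorem~\ref{thm:main}, shows that a pure equilibrium exists whenever no divisible individual has a bound that exceeds a neighbour's by more than one. There is no restriction on the network, the capacities or the demands. In particular, an equilibrium always exists with a common action set, as in GGHN, and it always exists when everyone is indivisible. Specialisation cannot be expected in this generality. What remains of it is that those who contribute strictly between zero and their bound can be ordered so that none is nominated by a later one. Under the hypotheses of GGHN this property forces specialisation, so their theorem is a special case.

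One would like to drop the condition on the bounds altogether. Theorem~\ref{thm:no} shows that this is impossible. For every $a\ge 11$ and every $b\ge a+4\lceil\sqrt a\,\rceil+6$ there is a game with no pure equilibrium in which everyone is divisible and every bound is $a$ or $b$. Thus any two distinct bounds, however close their ratio is to one, permit non-existence once the good is measured in small enough units.

To our knowledge, existence under constrained sharing has previously been studied only for identical preferences. \citet{GNY} examine uniqueness in the GGHN model. \citet{DGJNY} consider directed networks in which one unit satisfies everyone; they show that deciding existence is NP-complete and give sufficient conditions on the digraph. More is known when sharing is unconstrained. \citet{BK} allow individual benefits and costs, and \citet{AK} introduce bounds on provision. \citet{KS} prove existence for binary actions and individual thresholds. For a common threshold, their existence statement corresponds to the theorem of \citet{Favaron} that every graph has a $k$-dependent $k$-dominating set. Theorem~\ref{thm:main} extends these last two existence statements to arbitrary capacities. Strategic substitutability alone does not explain such results: \citet{Neary} shows that every non-bipartite graph carries a binary game of strategic substitutes with no pure equilibrium.

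Our proof borrows two ideas. One is the deletion of surplus edges, which is taken from GGHN. The other is the quadratic potential for mutual links, versions of which appear in \citet{Favaron}, \citet{BKD} and \citet{KS}. That potential cannot be applied directly, because a fixed choice of nominations may admit no equilibrium in actions. We instead maximise over nominations as well, and use the potential only to decide who is committed to contributing her bound. An exchange argument shows that these individuals are not disturbed when the other contributions are filled in greedily.

Section~\ref{sec:examples} gives three examples. Section~\ref{sec:model} sets out the model and proves the existence theorem. Section~\ref{sec:no} treats unequal bounds, and Section~\ref{sec:conclusion} concludes.

\section{Examples}\label{sec:examples}

The first example shows that specialisation is lost when demands differ. The second shows that nominations have to be chosen with care. The third shows that, with unequal bounds, no choice of nominations need work.

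In all three, everyone is divisible, the benefit from consuming $y$ is $\min\{y,q_i\}$, and each unit costs $1/2$. An individual who receives a total of $t$ from those who nominate her then has the unique best reply
\[
\min\{a_i,(q_i-t)^+\},\qquad\text{where } z^+=\max\{z,0\}.
\]

\begin{example}[Specialisation fails]\label{ex:star}
Consider a star with centre $\ell$ and leaves $i$ and $j$. All capacities are $1$ and all bounds are $3$. The centre has demand $3$ and the leaves have demand $1$. Suppose that $\ell$ nominates $i$. Then $j$ receives nothing and contributes $1$. As $i$ contributes at most $1$, the centre contributes at least $1$, and so $i$ contributes $0$. Hence in equilibrium the centre contributes $2$, which is neither zero nor her demand.
\end{example}

\begin{example}[Nominations matter]\label{ex:fixed}
There are six individuals $z,u_1,u_2,w_1,w_2,w_3$, all with bound $1$. Individual $z$ is adjacent to the other five, and each $w_j$ is adjacent to each $u_i$. The demands are $3$ for $z$, $1$ for each $u_i$, and $2$ for each $w_j$. Each $w_j$ has capacity $1$, while the others nominate all of their neighbours.

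Suppose that every $w_j$ nominates $z$. If $z$ provides, then the $u_i$ do not and the $w_j$ do, so $z$ receives $3$ and would rather stop. If $z$ does not provide, then the $u_i$ do and the $w_j$ do not, so $z$ receives $2$ and would rather start. These nominations therefore support no equilibrium. If every $w_j$ nominates $u_1$ instead, it is an equilibrium for $z$ and the $w_j$ to provide.
\end{example}

\begin{example}[No pure equilibrium]\label{ex:nine}
Consider the network in Figure~\ref{fig:nine}. The four individuals $h_s,h'_s$ $(s=1,2)$ have bound $1$ and demand $13$. The others have bound $12$, and their demands are $20$ for $y_s$, $21$ for $g_s$, and $17$ for $w$. Individual $w$ has capacity $1$, and everyone else nominates all of her neighbours.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,minimum size=22pt,inner sep=1pt}]
\node (w) at (0,0) {$w$};
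\node (y1) at (-3,0) {$y_1$};
\node (y2) at (3,0) {$y_2$};
\node (h1) at (-1,2.1) {$h_1$};
\node (k1) at (-1,1.1) {$h_1'$};
\node (g2) at (1.6,1.6) {$g_2$};
\node (h2) at (1,-2.1) {$h_2$};
\node (k2) at (1,-1.1) {$h_2'$};
\node (g1) at (-1.6,-1.6) {$g_1$};
\draw[thick] (y1)--(w)--(y2);
\draw[thick] (y1)--(h1)--(g2)--(y2)--(h2)--(g1)--(y1);
\draw[thick] (y1)--(k1)--(g2);
\draw[thick] (y2)--(k2)--(g1);
\end{tikzpicture}
\caption{A nine-person network with no pure equilibrium.}\label{fig:nine}
\end{figure}

Suppose that there is a pure equilibrium, and write each individual's name for her contribution. By symmetry $w$ nominates $y_1$. The total $H_s=h_s+h_s'$ is $2$ if $y_s+g_{3-s}\le12$, and is $0$ otherwise. Since $y_2\ge 20-12-2=6$ and $g_1\ge21-12-2=7$, we have $H_2=0$.

For each pair $y_s,g_s$, consider their demands net of what they receive from outside the pair. If these differ and the larger is at least $12$, then the individual with the larger net demand contributes $12$. (Otherwise the pair's total would be at least that net demand, the other individual would contribute $0$, and the first would want $12$.) Hence $g_1=12$ and $y_1=(8-H_1-w)^+$.

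If $H_1=0$, then $g_2=12$ and $y_2=8$. Also $y_1+g_2\ge13$, so $y_1=8-w\ge1$. The best reply of $w$ is then $17-y_1-y_2=w+1$, a contradiction. If $H_1=2$, then $y_2=12$ and $g_2=7$. Now $w=(5-y_1)^+\le5$, so $y_1=6-w$ and $w=(w-1)^+$. This gives $w=0$ and $y_1+g_2=13$, which contradicts $H_1=2$.
\end{example}

\section{Heterogeneous providers with sharing constraints}\label{sec:model}

\subsection{The model}

The players are the $n$ vertices of a finite simple undirected graph $G$ with vertex set $V$. Write $N_G(i)$ for the neighbourhood of $i$ and $d_G(i)$ for its size. A capacity function $\kappa:V\to\N$ is given. A player whose capacity exceeds her degree nominates all of her neighbours, so we assume that $\kappa(i)\le d_G(i)$.

Player $i$ has an integer bound $a_i\ge1$. Her action set is $X_i=\{0,1,\dots,a_i\}$ if she is divisible and $X_i=\{0,a_i\}$ if she is indivisible. For $A\subseteq V$ let $a(A)=\sum_{i\in A}a_i$, and let $Y=a(V)$. A pure strategy for $i$ consists of an action $x_i\in X_i$ and a set $m_i\subseteq N_G(i)$ of exactly $\kappa(i)$ nominees. Her \emph{inflow} and her utility are
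\[
t_i=\sum_{j\,:\,i\in m_j}x_j
\qquad\text{and}\qquad
U_i=f_i(x_i+t_i)-c_ix_i ,
\]
where $f_i:\N\to\mathbb R$ and $c_i>0$. Since $U_i$ does not depend on $m_i$, a profile is a Nash equilibrium exactly when each action is a best reply to the player's inflow.

\begin{assumption}\label{ass}
For each player $i$, the following action $\beta_i(t)$ is a best reply to every inflow $t$ with $0\le t\le Y-a_i$.
\begin{enumerate}
\item[(i)] If $i$ is divisible, $\beta_i(t)=\min\{a_i,(q_i-t)^+\}$ for some demand $q_i\in\N$.
\item[(ii)] If $i$ is indivisible, $\beta_i(t)=a_i$ for $t\le\theta_i$ and $\beta_i(t)=0$ for $t>\theta_i$, for some integer threshold $\theta_i$.
\end{enumerate}
\end{assumption}

The assumption holds whenever $f_i$ is concave. For a divisible player, $U_i=\phi_i(x_i+t)+c_it$ with $\phi_i(y)=f_i(y)-c_iy$, and we take $q_i$ to maximise the concave function $\phi_i$ on $\{0,\dots,Y\}$. For an indivisible player, $f_i(t+a_i)-f_i(t)$ is non-increasing in $t$.

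The assumption also holds under the condition of GGHN, who do not require concavity. Their condition is that some $q_i\in X_i$ maximises $\phi_i$ on $X_i$ and that $\phi_i$ is non-increasing from $q_i$ onwards. In that case $(q_i-t)^+$ is feasible and optimal for every $t$.

\subsection{Existence of pure strategy Nash equilibrium}

\begin{definition}
A pure strategy profile is \emph{layered} if the players with $0<x_i<a_i$ can be ordered so that none of them is nominated by a later one.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that
\begin{equation}\label{eq:C}
a_i\le a_j+1\quad\text{for every divisible player $i$ and every $j\in N_G(i)$.}
\end{equation}
Then, for every capacity function, there is a layered pure strategy Nash equilibrium in which $x_i=\beta_i(t_i)$ for all $i$. Given the demands and thresholds, one can be found in time polynomial in $n$ and $\max_ia_i$.
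\end{theorem}

The proof needs some notation and one lemma.

\paragraph{Shortfalls.}
For a divisible player put $\theta_i=q_i-a_i$ and $\sigma_i(t)=(q_i-t)^+$. For an indivisible player put $\sigma_i(t)=\infty$ if $t\le\theta_i$ and $\sigma_i(t)=0$ otherwise. We call $\sigma_i(t)$ the \emph{shortfall} of $i$. It is non-increasing in $t$, and $\beta_i=\min\{a_i,\sigma_i\}$. The following properties are immediate.
\begin{enumerate}
\item[(P1)] If $t\le\theta_i$, then $\beta_i(t)=a_i$.
\item[(P2)] If $t>\theta_i$, then $\sigma_i(t)\le a_i-1$, and $\sigma_i(t)=0$ if $i$ is indivisible.
\item[(P3)] If $\sigma_i(t)\le y<\infty$, then $\sigma_i(t+y)=0$.
\end{enumerate}

\paragraph{Omitted neighbours.}
Let $H$ be an edge-minimal spanning subgraph of $G$ with $d_H(i)\ge\kappa(i)$ for all $i$. All nominations will be made along edges of $H$. Until the end of the proof of Theorem~\ref{thm:main}, adjacency refers to $H$ and we write $N(i)=N_H(i)$. Put
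\[
s_i=d_H(i)-\kappa(i),\qquad W=\{i:s_i>0\}.
\]
An edge with both ends in $W$ could be deleted, so $W$ is independent.

We describe nominations by the neighbours who are left out. An \emph{omission profile} $Z$ assigns to each $i$ a set $Z_i\subseteq N(i)$ of size $s_i$, and then $m_i=N(i)\setminus Z_i$. Let $F=F(Z)$ be the spanning subgraph of $H$ formed by the edges whose ends nominate each other. If $j\in Z_i$, then $i\in W$, so $j\notin W$ and $j$ nominates $i$. Therefore
\begin{equation}\label{eq:nominators}
\text{the set of players who nominate $i$ is the disjoint union of $Z_i$ and $N_F(i)$.}
\end{equation}

\paragraph{The potential.}
For $S\subseteq V$ and an omission profile $Z$, define
\[
T_i(S,Z)=a(Z_i)+a\big(N_F(i)\cap S\big).
\]
This is what $i$ would receive if those whom she omits, and her $F$-neighbours in $S$, contributed their bounds and nobody else contributed. Define also
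\[
\Phi(S,Z)=\sum_{i\in S}\Big(a_i\big(\theta_i+1-a(Z_i)\big)-\tfrac12\Big)-\sum_{\substack{ij\in E(F)\\ i,j\in S}}a_ia_j .
\]
Note that $\Phi(S,Z)$ depends on $Z$ only through the sets $Z_i$ with $i\in S$. For every player $i$,
\begin{equation}\label{eq:marginal}
\Phi(S\cup\{i\},Z)-\Phi(S\setminus\{i\},Z)=a_i\big(\theta_i+1-T_i(S,Z)\big)-\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:exchange}
Suppose that \eqref{eq:C} holds and that $(S,Z)$ maximises $\Phi$. Write $T_i=T_i(S,Z)$.
\begin{enumerate}
\item[(i)] If $i\notin S$, then $T_i>\theta_i$.
\item[(ii)] If $g\in S$ and $K\subseteq N_F(g)\setminus S$ is independent, then
\[
T_g+\sum_{k\in K}\sigma_k(T_k)\le\theta_g .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\notin S$ and $T_i\le\theta_i$, then by \eqref{eq:marginal} adding $i$ to $S$ raises $\Phi$ by at least $a_i-\frac12>0$. This proves (i).

For (ii), put $r_k=\sigma_k(T_k)$ and discard from $K$ those $k$ with $r_k=0$. By (i) and (P2), each remaining $k$ is divisible and $1\le r_k=q_k-T_k\le a_k-1$.

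Remove $g$ from $S$ and then add the members of $K$. Removing $g$ lowers $\Phi$ by $a_g(\theta_g+1-T_g)-\frac12$, and it lowers each $T_k$ by $a_g$. As $K$ is independent, adding one member does not affect the gain from adding another. By \eqref{eq:marginal}, the gain from adding $k$ is
\begin{align*}
a_k(\theta_k+1-T_k+a_g)-\tfrac12
&=a_k(r_k-a_k+1+a_g)-\tfrac12\\
&=a_gr_k+(a_g-a_k+1)(a_k-r_k)+r_k-\tfrac12\;>\;a_gr_k ,
\end{align*}
where the inequality uses $a_k\le a_g+1$ and $1\le r_k<a_k$. Since $(S,Z)$ is a maximiser,
\[
a_g(\theta_g+1-T_g)-\tfrac12\ \ge\ a_g\sum_{k\in K}r_k .
\]
Hence $\theta_g+1-T_g>\sum_{k\in K}r_k$. Both sides are integers, so (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a maximiser of $\Phi$, and keep its set $S$ and its sets $Z_g$ for $g\in S$. Every $g\in S$ contributes $a_g$. We will choose the sets $Z_i$ for $i\notin S$ afresh. However this is done, the resulting pair $(S,Z)$ is a maximiser, and so Lemma~\ref{lem:exchange} applies to it.

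\medskip\noindent\textbf{Step 1: the construction.}
For each $i\notin S$, begin by letting $Z_i$ consist of $\min\{s_i,|N(i)\cap S|\}$ members of $N(i)\cap S$. These sets will grow. Call a player $i\notin S$ \emph{ready} once $|Z_i|=s_i$, and let $R$ be the set of players who are ready at the outset. Then
\begin{equation}\label{eq:R}
V\setminus(S\cup W)\subseteq R,
\qquad\text{and}\qquad
N(i)\cap S\subseteq Z_i\ \text{ for all } i\notin S\cup R .
\end{equation}
Let $t_i$ denote the inflow of $i$ from the contributions fixed so far. It never decreases. Repeat the following for as long as some ready player who has not been served has a positive shortfall $\sigma_i(t_i)$.
\begin{quote}
\emph{Serve} such a player $i$ whose shortfall is largest. That is, set $x_i=\beta_i(t_i)$, let $i$ nominate $N(i)\setminus Z_i$, and add $i$ to $Z_j$ for every neighbour $j\notin S$ who is not yet ready.
\end{quote}
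Throughout this loop, for $j\notin S$, the set $Z_j$ contains only members of $S$ and served players. If $j$ is not ready, it contains all such neighbours of $j$.

When the loop stops, the ready players who were not served contribute $0$. We call the players outside $S$ who never became ready \emph{late}. Each late player $j$ extends $Z_j$ arbitrarily to a subset of $N(j)$ of size $s_j$, and contributes $\beta_j(t_j)$.

Let $Z$ be the resulting omission profile and write $T_i=T_i(S,Z)$. If $i\in R$, then $Z_i\subseteq S$, so by \eqref{eq:nominators} the inflow of $i$ at the outset is exactly $T_i$. Lemma~\ref{lem:exchange}(i) now gives
\begin{equation}\label{eq:above}
t_i\ge T_i>\theta_i\quad\text{at all times, for every } i\in R .
\end{equation}

\medskip\noindent\textbf{Step 2: serving $i$ satisfies her ready neighbours.}
Let $j$ be a neighbour of $i$ who is ready and unserved just before $i$ is served. We claim that the shortfall of $j$ is zero from then on.

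As $j\notin Z_i$, player $j$ receives $x_i$. By (P3) it is enough to show that $\sigma_j(t_j)\le x_i$ just before $i$ is served, and we may assume that $\sigma_j(t_j)>0$. If $x_i=\sigma_i(t_i)$, this follows from the choice of $i$. Otherwise $x_i=a_i<\sigma_i(t_i)$, so $t_i\le\theta_i$ by (P2). Then $i\notin R$ by \eqref{eq:above}, and so $i\in W$ by \eqref{eq:R}. Since $W$ is independent, $j\notin W$, and hence $j\in R$. By \eqref{eq:above} and (P2), player $j$ is divisible and $\sigma_j(t_j)\le a_j-1$. By \eqref{eq:C}, this is at most $a_i=x_i$.

\medskip\noindent\textbf{Step 3: players outside $S$ play best replies.}
A ready player who was not served has zero shortfall when the loop stops. Further inflow does not change this, so $\beta_i(t_i)=0$ for her.

Late players belong to $W$, so no two are adjacent. The inflow of a late player is therefore already final when she chooses her action.

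Now let $i$ be served, and let $j$ be a neighbour who is served afterwards or is late. By Step 2, $j$ was not ready just before $i$ was served. So $i$ was added to $Z_j$, and $j$ does not nominate $i$. Thus the inflow of $i$ does not change after she is served, and $x_i=\beta_i(t_i)$ in the final profile.

This also shows that the profile is layered: list the served players in the order of service, followed by the late players.

\medskip\noindent\textbf{Step 4: players in $S$ play best replies.}
Let $g\in S$, and let $K$ be the set of players $k\in N_F(g)\setminus S$ with $x_k>0$. By \eqref{eq:R}, a player outside $S\cup R$ does not nominate $g$. Hence $K\subseteq R$, and every member of $K$ was served. By Step 2, two adjacent members of $R$ cannot both be served, so $K$ is independent. By \eqref{eq:above}, $x_k\le\sigma_k(T_k)$ for each $k\in K$. Using \eqref{eq:nominators} and then Lemma~\ref{lem:exchange}(ii), we obtain
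\begin{equation}\label{eq:final}
t_g\ \le\ a(Z_g)+a\big(N_F(g)\cap S\big)+\sum_{k\in K}x_k\ \le\ T_g+\sum_{k\in K}\sigma_k(T_k)\ \le\ \theta_g .
\end{equation}
By (P1), $\beta_g(t_g)=a_g=x_g$. So the profile is a Nash equilibrium.

\medskip\noindent\textbf{Step 5: running time.}
We may assume that $\theta_i\le Y$, because lowering a larger threshold to $Y$ (and the demand with it) does not change $\beta_i$ at any possible inflow. Then $\Phi\le Y(Y+1)$.

Instead of maximising $\Phi$, start from $S=\emptyset$, where $\Phi=0$, and attempt the construction. Maximality was used only for \eqref{eq:above} and for the last inequality in \eqref{eq:final}. If \eqref{eq:above} fails for some $i\in R$, add $i$ to $S$. If \eqref{eq:above} holds but \eqref{eq:final} fails for some $g$, replace $g$ by the set $K$ of Step 4. Players who join $S$ keep their current sets $Z_i$. In both cases the proof of Lemma~\ref{lem:exchange} shows that $\Phi$ increases, and we make another attempt. As $2\Phi$ is an integer, at most $2Y(Y+1)$ attempts fail, and each attempt takes polynomial time.
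\end{proof}

We record the main special cases.

\begin{corollary}\label{cor:cases}
Under Assumption~\ref{ass}, and in particular for arbitrary concave benefit functions $f_i$ and costs $c_i>0$, a pure strategy Nash equilibrium exists for every graph and every capacity function in each of the following cases.
\begin{enumerate}
\item[(i)] All players have the same action set $\{0,1,\dots,\bar x\}$.
\item[(ii)] All players are indivisible, with arbitrary bounds.
\item[(iii)] All players are divisible, with arbitrary bounds, and $q_i\le a_i$ for all $i$.
\end{enumerate}
If in case (i) all players have the same demand $q^*\le\bar x$, then there is an equilibrium in which every action is $0$ or $q^*$.
\end{corollary}

\begin{proof}
In cases (i) and (ii), condition \eqref{eq:C} holds. In case (iii), raising every bound to $\max_ja_j$ changes none of the functions $\beta_i$. The construction uses preferences only through these functions, and so it yields a profile with $x_i=\beta_i(t_i)$ for all $i$.

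For the last statement, take the layered equilibrium of Theorem~\ref{thm:main}, in which $x_i=(q^*-t_i)^+$. A player with $x_i=\bar x$ has $x_i=q^*$. Consider the players with $0<x_i<\bar x$ in their layered order. By induction, the inflow of each is a multiple of $q^*$. As her action is positive, this inflow is $0$ and her action is $q^*$.
\end{proof}

The last statement of the corollary is Theorem~1 of GGHN. The binary case of the corollary can be phrased in purely graph-theoretic terms. Given a graph, a capacity function and positive integers $q_i$, there is a set $D$ of vertices, with each $i\in D$ choosing exactly $\kappa(i)$ neighbours, such that a vertex $j$ belongs to $D$ if and only if it is chosen fewer than $q_j$ times. When every $q_j$ equals $1$, these choices form the $DP$-Nash subgraph of GGHN. When every $q_j$ equals $k$ and $\kappa=d_G$, the set $D$ is a $k$-dependent $k$-dominating set, as in \citet{Favaron}.

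\section{Unequal bounds on provision}\label{sec:no}

Example~\ref{ex:nine} shows that condition \eqref{eq:C} cannot be deleted from Theorem~\ref{thm:main}. The two bounds in that example are $1$ and $12$, so one might hope that bounds within a small constant factor of each other would suffice. They do not.

\begin{theorem}\label{thm:no}
Let $a\ge11$ and $b\ge a+4\lceil\sqrt a\,\rceil+6$ be integers. There is a game with no pure strategy Nash equilibrium in which all players are divisible, all benefit functions are concave, every bound is $a$ or $b$, and every player but one nominates all of her neighbours.
\end{theorem}

The mechanism is that of Example~\ref{ex:nine}. A player $w$ displaces the contribution of whichever neighbour she nominates. This sets off a chain of adjustments that raises the contributions of her other neighbours by so much that she no longer wishes to contribute. When the bounds are close, each of those neighbours can rise only a little, and so we need many of them.

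\paragraph{The network.}
Put $k=\lceil\sqrt a\,\rceil\ge4$ and $\mu=a-2k-3$. We have $\mu\ge0$: if $k=4$ this is $a\ge11$, and if $k\ge5$ then $a\ge(k-1)^2+1\ge2k+3$. Define
\[
p_1=-\mu,\qquad p_2=2k+2,\qquad p_3=2k+1,\qquad p_i=2k+1-i\quad(4\le i\le2k).
\]
Then $p_2>p_3>\dots>p_{2k}=1$, and
\[
P:=p_2+p_4+\dots+p_{2k}=2k+2+(k-1)^2=k^2+3>a+1 .
\]
The network consists of a player $w$ and two identical halves. Each half contains a path $v_1v_2\cdots v_{2k}$ and a clique of $k$ \emph{hubs} $h_2,h_4,\dots,h_{2k}$. Hub $h_i$ is also adjacent to the vertex $v_i$ of its own half and to the vertex $v_1$ of the other half. Player $w$ is adjacent to the even-indexed path vertices of both halves. She has capacity $1$, and everyone else nominates all of her neighbours.

The hubs have bound $a$ and demand $a+b$. All other players have bound $b$. The demand of $v_i$ is $2b-p_i$ if $i\in\{1,2k\}$ and is $3b-p_i$ otherwise. The demand of $w$ is $2kb-P-a-1$. Preferences are as in Section~\ref{sec:examples}, so best replies are unique.

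\paragraph{Deficits.}
Write $[z]=\min\{b,z^+\}$, and write $x(v)$ for the action of $v$. In either half, let $\xi_i=b-x(v_i)$ be the \emph{deficit} of $v_i$, let $\xi_0=\xi_{2k+1}=0$, and let $e_i\ge0$ be what $v_i$ receives from the hubs and from $w$. Since $b-[z]=[b-z]$, the path vertices play best replies exactly when
\begin{equation}\label{eq:path}
\xi_i=[\,p_i+e_i-\xi_{i-1}-\xi_{i+1}\,]\qquad(1\le i\le2k).
\end{equation}
We need two lemmas about this system. Their proofs are in Appendix~\ref{app}.

\begin{lemma}\label{lem:alternate}
Suppose that \eqref{eq:path} holds, that $\xi_j=0$ for some $j\ge1$, and that $e_i=0$ for $i=j+2,j+4,\dots$. Then $\xi_i=0$ for $i=j+2,j+4,\dots$, and $\xi_i=[p_i+e_i]$ for $i=j+1,j+3,\dots$, where all indices are at most $2k$.
\end{lemma}

\begin{lemma}\label{lem:gap}
Suppose that \eqref{eq:path} has an integer solution with $e_1=h\in\{0,\dots,a\}$ and $e_i=0$ for all $i\ge2$. Let $\Delta=\xi_2+\xi_4+\dots+\xi_{2k}$. Then
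\begin{enumerate}
\item[(i)] if $h=0$, then $\Delta=P$;
\item[(ii)] if $h=a$, then $\Delta=0$;
\item[(iii)] in all cases, $h+\Delta\ne a+1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that the game has a pure equilibrium. We first show that, in either half,
\begin{equation}\label{eq:hub}
\text{if $v_i$ receives nothing from $w$, then hub $h_i$ contributes nothing.}
\end{equation}
Suppose instead that $u=x(h_i)>0$. Let $\tau\ge u$ be the total contribution of the hubs in this half, and let $\xi_1'$ be the deficit of $v_1$ in the other half. The best reply of $h_i$ gives
\[
u\le a+b-x(v_i)-(b-\xi_1')-(\tau-u),
\]
that is, $x(v_i)\le a+\xi_1'-\tau$. By \eqref{eq:path}, $\xi_1'\le(\tau-\mu)^+$. Hence $x(v_i)\le a-\min\{\tau,\mu\}\le a-\min\{u,\mu\}$. On the other hand $e_i=u$, so \eqref{eq:path} gives $x(v_i)\ge b-p_2-u$. Combining these inequalities and using $u\le a$,
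\[
b\le a+p_2+(u-\mu)^+\le a+p_2+(a-\mu)=a+4k+5 .
\]
This contradicts the choice of $b$, and proves \eqref{eq:hub}.

By symmetry, $w$ nominates a vertex $v_r$ of the first half. By \eqref{eq:hub}, every hub contributes nothing, except possibly the hub $h_r$ of the first half. Let $h$ be her contribution.

In the first half, $e_i=0$ for all odd $i$. Since $p_1\le0$ we have $\xi_1=0$. Lemma~\ref{lem:alternate} then gives $\xi_i=p_i$ for all even $i\ne r$, and
\[
\xi_r=[\,p_r+x(w)+h\,].
\]
The second half satisfies the hypothesis of Lemma~\ref{lem:gap}. Let $\Delta$ be the sum of its even-indexed deficits. The inflow of $w$ is $2kb-(P-p_r+\xi_r)-\Delta$, and so
\begin{equation}\label{eq:w}
x(w)=[\,\xi_r-p_r+\Delta-a-1\,].
\end{equation}

\medskip\noindent\textbf{Case 1: $p_r+x(w)+h>b$.}
Then $\xi_r=b$, so $v_r$ contributes nothing. Hub $h_r$ therefore receives at most $b$, and so $h=a$. By Lemma~\ref{lem:gap}(ii), $\Delta=0$, and \eqref{eq:w} gives $x(w)=b-p_r-a-1$. But then $p_r+x(w)+h=b-1$, a contradiction.

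\medskip\noindent\textbf{Case 2: $p_r+x(w)+h\le b$.}
Then $x(w)<b$, and \eqref{eq:w} becomes
\[
x(w)=[\,x(w)+h+\Delta-a-1\,].
\]
If $x(w)>0$, this forces $h+\Delta=a+1$, contrary to Lemma~\ref{lem:gap}(iii). If $x(w)=0$, then $h=0$ by \eqref{eq:hub}, and $\Delta=P$ by Lemma~\ref{lem:gap}(i). But then $x(w)=[P-a-1]>0$, again a contradiction.
\end{proof}

Measuring the good in units that are $M$ times smaller multiplies all bounds by $M$. The two theorems determine which sets of bounds guarantee existence whatever the unit.

\begin{corollary}\label{cor:dichotomy}
Let $C$ be a nonempty set of positive integers. The following are equivalent.
\begin{enumerate}
\item[(i)] For every positive integer $M$, every game with divisible players, concave benefit functions and bounds in $\{Mc:c\in C\}$ has a pure strategy Nash equilibrium.
\item[(ii)] The set $C$ has exactly one element.
\end{enumerate}
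\end{corollary}

\begin{proof}
Corollary~\ref{cor:cases}(i) shows that (ii) implies (i). If $C$ contains $a<b$, then $Ma\ge11$ and $Mb\ge Ma+4\lceil\sqrt{Ma}\,\rceil+6$ for all large $M$, and Theorem~\ref{thm:no} applies.
\end{proof}

We end the section with two observations. First, the failure in Theorem~\ref{thm:no} is due to the sharing constraint. If $w$ also nominated all of her neighbours, then any action profile maximising $\sum_i(q_ix_i-x_i^2/2)-\sum_{ij\in E(G)}x_ix_j$ would be an equilibrium.

Second, linear costs cannot be replaced by convex costs in Corollary~\ref{cor:cases}(i). Give every player in the game above the action set $\{0,\dots,b\}$, and give each hub the cost function $x/2+(x-a)^+$. All best replies are unchanged, so there is still no pure equilibrium.

\section{Conclusion}\label{sec:conclusion}

Pure equilibria in public goods games with constrained sharing do not depend on individuals having the same preferences, or on their being able to meet their own needs. With a common action set, or with all-or-nothing contributions of any sizes, they exist for all concave benefits and linear costs. They can fail to exist when divisible contributions have unequal bounds, even if the ratio of the bounds is arbitrarily close to one.

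Two questions remain open. For two bounds $a<b$ with $a\ge11$, we have proved existence when $b-a=1$ and given counterexamples when $b-a\ge4\lceil\sqrt a\,\rceil+6$. We do not know where between these the change occurs. Also, our algorithm is polynomial in the size of the bounds, and we do not know whether an equilibrium can be found in time polynomial in their binary length.

\appendix
\section{Proofs of the path lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:alternate}]
We may assume that $j<2k$. Since $\xi_j=0$, $e_{j+1}\ge0$ and $p_{j+1}\le b$, equation \eqref{eq:path} gives $\xi_{j+1}\ge p_{j+1}-\xi_{j+2}$. If $\xi_{j+2}>0$, then $j+2\le2k$, and \eqref{eq:path} with $e_{j+2}=0$ gives
\[
\xi_{j+2}\le p_{j+2}-\xi_{j+1}\le p_{j+2}-p_{j+1}+\xi_{j+2}<\xi_{j+2},
\]
which is impossible. So $\xi_{j+2}=0$ and $\xi_{j+1}=[p_{j+1}+e_{j+1}]$. Now repeat the argument with $j+2$ in place of $j$.
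\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We have $p_1+e_1=h-\mu\le a-\mu=p_2+1\le b$, and $p_i\le b$ for all $i\ge2$. So the truncation at $b$ in \eqref{eq:path} has no effect, and
\[
\xi_1+\xi_2\ge h-\mu,\qquad \xi_{i-1}+\xi_i+\xi_{i+1}\ge p_i\quad(2\le i\le2k),
\]
where the $i$th inequality is an equality whenever $\xi_i>0$. By Lemma~\ref{lem:alternate}, $\xi_1=0$ implies $\Delta=P$, and $\xi_2=0$ implies $\Delta=0$.

(i) If $h=0$, then $\xi_1=[-\mu-\xi_2]=0$, so $\Delta=P$.

(ii) If $h=a$, then $\xi_1+\xi_2\ge p_2+1$. The second inequality is therefore strict, so $\xi_2=0$ and $\Delta=0$.

(iii) If $\xi_1=0$, then $h+\Delta\ge P>a+1$. If $\xi_2=0$, then $h+\Delta=h\le a$. So suppose that $\xi_1,\xi_2>0$. Then $\xi_1+\xi_2=h-\mu$ and $\xi_1+\xi_2+\xi_3=p_2$, which give
\[
h=\mu+p_2-\xi_3=a-1-\xi_3 .
\]
It remains to show that $\Delta-\xi_3\ne2$. There are three cases.

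If $\xi_3=0$, then Lemma~\ref{lem:alternate} gives $\Delta-\xi_3\ge\xi_4=p_4=2k-3>2$.

If $\xi_3>0$ and $\xi_4=0$, then $\xi_2+\xi_3=p_3$, and $\Delta=\xi_2$ by Lemma~\ref{lem:alternate}. So $\Delta-\xi_3=p_3-2\xi_3$, which is odd.

If $\xi_3>0$ and $\xi_4>0$, then $\xi_2+\xi_3+\xi_4=p_3$ and $\xi_3+\xi_4+\xi_5=p_4=p_3-4$, so $\xi_2\ge4$. Also $\xi_4+\xi_5+\xi_6\ge p_5=p_4-1$, so $\xi_6\ge\xi_3-1$. Hence
\[
\Delta-\xi_3\ \ge\ \xi_2+\xi_4+\xi_6-\xi_3\ \ge\ 4+1-1\ >\ 2 . \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem[Allouch and King(2019)]{AK}
N.~Allouch and M.~King.
Constrained public goods in networks.
\emph{Journal of Public Economic Theory}, 21, 2019.

\bibitem[Bramoull\'e and Kranton(2007)]{BK}
Y.~Bramoull\'e and R.~Kranton.
Public goods in networks.
\emph{Journal of Economic Theory}, 135(1):478--494, 2007.

\bibitem[Bramoull\'e et~al.(2014)]{BKD}
Y.~Bramoull\'e, R.~Kranton, and M.~D'Amours.
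Strategic interaction and networks.
\emph{American Economic Review}, 104(3):898--930, 2014.

\bibitem[Deligkas et~al.(2025)]{DGJNY}
A.~Deligkas, G.~Gutin, M.~Jones, P.~R. Neary, and A.~Yeo.
Public goods games in directed networks with constraints on sharing.
arXiv:2511.11475, 2025.

\bibitem[Favaron(1985)]{Favaron}
O.~Favaron.
On a conjecture of Fink and Jacobson concerning $k$-domination and $k$-dependence.
\emph{Journal of Combinatorial Theory, Series B}, 39:101--102, 1985.

\bibitem[Gerke et~al.(2024)]{GGHN}
S.~Gerke, G.~Gutin, S.-H. Hwang, and P.~R. Neary.
Public goods in networks with constraints on sharing.
\emph{Journal of Economic Theory}, article 105844, 2024. First circulated in 2019 as arXiv:1905.01693.

\bibitem[Gutin et~al.(2023)]{GNY}
G.~Gutin, P.~R. Neary, and A.~Yeo.
Exact capacitated domination: on the computational complexity of uniqueness.
\emph{Discrete Applied Mathematics}, 2023. arXiv:2003.07106.

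\bibitem[Klimm and Stahlberg(2023)]{KS}
M.~Klimm and M.~J. Stahlberg.
Complexity of equilibria in binary public goods games on undirected graphs.
In \emph{Proceedings of the 24th ACM Conference on Economics and Computation}, 2023. arXiv:2301.11849.

\bibitem[Neary(2026)]{Neary}
P.~R. Neary.
When are complements and substitutes dual?
arXiv:2610.39844, 2026.

\end{thebibliography}

\end{document}
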